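# Energy bounds for rank growth in the time integration of tensor trains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth of tensor train ranks under a Schrödinger equation with nearest-neighbour couplings is bounded in terms of the energy $\mathcal E$ of the initial value above the ground state. The squared rates of change of the entanglement entropies, summed over all cuts, are shown to be at most $9J\mathcal E$, where $J$ is the coupling strength. The inequality holds for the exact solution and for its dynamical tensor train approximation. It needs no spectral gap and no lower bound on singular values. It implies that the logarithm of the rank required for accuracy $\varepsilon$ grows at most like $(J\mathcal Et^2/\varepsilon^2)^{1/3}$, in place of the known bound of order $Jt$. An example shows that this law is sharp. A thresholded splitting integrator attains it up to a logarithmic factor, so that dynamics at bounded excess energy is computable at a cost subexponential in time.

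## 1. Introduction

Tensor trains (TT), or matrix product states, allow one to integrate Schrödinger equations in very many variables as long as the ranks remain moderate. The projector-splitting integrator of Lubich, Oseledets and Vandereycken [17], used in physics as the TDVP algorithm [10], is a standard method for this task. Its error analysis [11] assumes that the vector field is nearly tangent to the low-rank manifold. Recent rank-adaptive methods [2, 3, 7] avoid this assumption and compare the computed ranks with the best approximation ranks of the solution. Both approaches leave open the question that decides the cost: how fast do the ranks of the solution grow?

For a chain with couplings of strength $J$, the general answer has been $\exp(O(Jt))$. The entanglement entropy across a cut changes at a rate $O(J)$ [6, 8, 23], and the solution can be computed at a cost exponential in $t$ [19]; see [12, 15] for recent refinements. Linear growth of the entropy does occur [22]. These bounds take no account of the energy of the state. Many computations, however, start close to the bottom of the spectrum. Examples are excitation spectra and low-temperature response functions.

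In this paper we determine the worst-case growth at a given energy. Let $\mathcal E$ be the mean energy of the initial value minus the ground state energy, and let $S_i$ be the entropy across the $i$th cut of a tensor of order $d$. Our main result is the inequality

$$\sum_{i=1}^{d-1}\dot S_i^{\,2}\le 9J\mathcal E, \tag{1.1}$$

together with its analogue for other functions of the singular values. It has the following consequences, stated here for bounded mode sizes.

- At excess energy $e$ per mode, the entropies grow at a root-mean-square rate $O(\sqrt{Je})$.
- At bounded total excess energy, every entropy grows at most like $t^{2/3}$.
- Accuracy $\varepsilon$ is reached with ranks that exceed the initial ones by a factor $\mathrm{poly}(d/\varepsilon)\exp(O((J\mathcal Et^2/\varepsilon^2)^{1/3}))$. A simple integrator achieves this up to a logarithmic factor in the exponent.

The exponents in these three statements are optimal.

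The proof rotates the phases of the singular vectors at all cuts at once. The energy of the rotated tensor splits into one term per cut, and it cannot drop below the ground state energy. Comparison with a twisted state goes back to Bloch's theorem on persistent currents [5] and to [14], where the twist is generated by a conserved charge. Here it is generated by the singular values. That spectra of nested subsystems generate commuting flows is familiar from the Gelfand–Cetlin system [9].

The square root in the first statement resembles Pendry's bound for information flow in a channel of free particles [20]. The exponent $2/3$ has appeared in static problems, for ground states [1, 13] and thermal states [16], where it is obtained by polynomial approximation. Low energy is also known to help quantum algorithms for time evolution [21]. We know of no earlier bound of the form (1.1).

After the prerequisites in §2, we prove the energy inequality in §3 and derive rank bounds in §4. In §5 we formulate the integrator and bound its error and cost. The example showing sharpness is constructed in §6.

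## 2. Tensor trains and chain Hamiltonians: prerequisites

### 2.1. Notation and unfoldings

*Unfoldings.* We consider tensors $X\in\mathbb C^{n_1\times\dots\times n_d}$ with the Euclidean norm, and put $n=\max n_i\ge2$. The unfolding $X^{\langle i\rangle}$ separates the modes $1,\dots,i$ from the others. Its rank is the $i$th TT rank, and its nuclear norm is $\|X^{\langle i\rangle}\|_*$. Neighbouring TT ranks differ by at most a factor $n$.

*Functions of the singular values.* For $\|X\|\le1$ we write the SVD of $X^{\langle i\rangle}$ as

$$X=\sum_a\sqrt{\lambda_a}\;u_a\otimes v_a,\qquad\lambda_a>0,$$

omitting the index $i$ on the right. For a real function $f$ on $(0,1]$ we set

$$f(\rho_i)=\sum_af(\lambda_a)u_au_a^*,\qquad f(\rho_i')=\sum_af(\lambda_a)v_av_a^*.$$

The first operator acts on the modes $\le i$ and the second on the modes $>i$. They satisfy $f(\rho_i)X=f(\rho_i')X$. We write $\operatorname{tr}f(\rho_i)=\sum_af(\lambda_a)$.

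*Entropy.* For $\|X\|=1$, let $S_i=-\sum_a\lambda_a\log\lambda_a$ and $S_0=S_d=0$. By subadditivity and the Araki–Lieb inequality, $|S_i-S_{i-1}|\le\log n$.

### 2.2. The Hamiltonian and the two flows

Let

$$H=\sum_{i=1}^dD_i+\sum_{i=1}^{d-1}H_i,\qquad H_i=\sum_\nu B_{i\nu}\otimes C_{i\nu},\qquad\sum_\nu\|B_{i\nu}\|\,\|C_{i\nu}\|\le J_i .$$

The operators $D_i$ and $H_i$ are Hermitian. The $D_i$ and $B_{i\nu}$ act on mode $i$, and the $C_{i\nu}$ act on mode $i+1$. We take $J_i>0$ and put $J=\max J_i$. With $E_0$ the smallest eigenvalue of $H$, the *excess energy* is the nonnegative quadratic form

$$\mathcal E(X)=\langle X,(H-E_0)X\rangle .$$

We study the Schrödinger equation and its dynamical TT approximation,

$$\dot A=-\mathrm iHA\qquad\text{and}\qquad\dot Y=P_Y(-\mathrm iHY). \tag{2.1}$$

Here $P_Y$ is the orthogonal projection onto the tangent space at $Y$ of the manifold $\mathcal M$ of tensors of fixed TT rank. This tangent space is complex linear and contains $Y$. Hence both flows conserve the norm and the excess energy.

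A *solution* $X(t)$ means a nonzero solution of either equation with $\|X\|\le1$, on its interval of existence. We abbreviate $\mathcal E=\mathcal E(X(0))$. The ranks of $Y(t)$ are constant. Since $A(t)$ is analytic, its ranks are locally constant outside a discrete set of times. Derivatives of functions of the singular values are taken outside this set.

## 3. The energy inequality

We call $m:(0,1]\to[0,\infty)$ a *majorant* of $f$ if

$$\sqrt{\lambda\mu}\,\bigl(f(\lambda)-f(\mu)\bigr)^2\le m(\lambda)+m(\mu)\qquad(0<\lambda,\mu\le1). \tag{3.1}$$

**Theorem 3.1.** *Let $F\in C^1(0,1]$, and let $m$ be a positive majorant of $F'$. Then every solution of (2.1) satisfies*

$$\sum_{i=1}^{d-1}\frac{\bigl(\frac{d}{dt}\operatorname{tr}F(\rho_i)\bigr)^2}{J_i\operatorname{tr}m(\rho_i)}\le4\,\mathcal E .$$

The proof rests on the following lemma about simultaneous phase rotations.

**Lemma 3.2.** *Let $\|X\|\le1$, and let $f_1,\dots,f_{d-1}$ be real functions with majorants $m_i$. Put $U_i=\exp(\mathrm if_i(\rho_i))$, where all $\rho_i$ belong to $X$, and $X_f=U_1\cdots U_{d-1}X$. Then all unfoldings of $X_f$ have the same singular values as those of $X$, and*

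$$\mathcal E(X_f)\le\mathcal E(X)+\sum_{i=1}^{d-1}\bigl(G_i+J_i\operatorname{tr}m_i(\rho_i)\bigr),\qquad G_i=2\operatorname{Re}\langle f_i(\rho_i)X,-\mathrm iHX\rangle .$$

*Proof.* Let $V_i=\exp(\mathrm if_i(\rho_i'))$. Then $U_iX=V_iX$, and $V_k$ commutes with $U_j$ for $j\le k$. Replacing $U_{d-1},\dots,U_{i+1}$ one after the other, we obtain

$$X_f=(U_1\cdots U_{i-1})\,(V_{d-1}\cdots V_{i+1})\,U_iX. \tag{3.2}$$

The first bracket is a unitary operator on the modes $\le i-1$, and the second is a unitary operator on the modes $\ge i+2$. This proves the claim on the singular values.

Both brackets commute with $H_i$, so that

$$\langle X_f,H_iX_f\rangle=\langle U_iX,H_iU_iX\rangle .$$

If we also replace $U_iX$ by $V_iX$ in (3.2), no factor acts on mode $i$. Hence the expectation of $D_i$ is unchanged. The same holds for $D_d$, since no $U_j$ acts on mode $d$. It follows that

$$\mathcal E(X_f)-\mathcal E(X)=\sum_i\bigl(\langle U_iX,H_iU_iX\rangle-\langle X,H_iX\rangle\bigr). \tag{3.3}$$

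Fix $i$, and put $\varphi_a=f_i(\lambda_a)$ and $c_{ab}=\sqrt{\lambda_a\lambda_b}\,\langle u_a\otimes v_a,H_i(u_b\otimes v_b)\rangle$. The $i$th term of (3.3) equals

$$\sum_{a,b}c_{ab}\bigl(e^{\mathrm i(\varphi_b-\varphi_a)}-1\bigr).$$

Its part linear in $\varphi$ is the derivative of $\mathcal E(e^{\mathrm i\theta f_i(\rho_i)}X)$ at $\theta=0$, as one sees from (3.3) with all other $f_j$ equal to zero. This derivative is $G_i$. The remainder is at most $\frac12\sum_{a,b}|c_{ab}|(\varphi_a-\varphi_b)^2$.

We have $|c_{ab}|\le\sqrt{\lambda_a\lambda_b}\,w_{ab}$ with

$$w_{ab}=\sum_\nu|\langle u_a,B_{i\nu}u_b\rangle|\,|\langle v_a,C_{i\nu}v_b\rangle| .$$

By the Cauchy–Schwarz and Bessel inequalities, every row sum and every column sum of $(w_{ab})$ is at most $J_i$. With (3.1), the remainder is therefore at most

$$\tfrac12\sum_{a,b}w_{ab}\bigl(m_i(\lambda_a)+m_i(\lambda_b)\bigr)\le J_i\operatorname{tr}m_i(\rho_i).\qquad\square$$

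*Proof of Theorem 3.1.* Where the rank is locally constant, the derivative of a trace function is

$$\gamma_i:=\frac d{dt}\operatorname{tr}F(\rho_i)=2\operatorname{Re}\langle F'(\rho_i)X,\dot X\rangle .$$

For both flows we may replace $\dot X$ by $-\mathrm iHX$ here. Indeed, for the projected flow the curve $\theta\mapsto e^{\mathrm i\theta F'(\rho_i)}X$ lies in $\mathcal M$, so $F'(\rho_i)X$ is a tangent vector.

Apply Lemma 3.2 with $f_i=\theta_iF'$ and $m_i=\theta_i^2m$, where the $\theta_i$ are real. Since $\mathcal E(X_f)\ge0$, we get

$$0\le\mathcal E+\sum_i\bigl(\theta_i\gamma_i+\theta_i^2J_i\operatorname{tr}m(\rho_i)\bigr).$$

The choice $\theta_i=-\gamma_i/(2J_i\operatorname{tr}m(\rho_i))$ gives the result. $\square$

**Corollary 3.3.** *Every solution of (2.1) of unit norm satisfies $\sum_i\dot S_i^{\,2}/J_i\le9\mathcal E$. For $t\ge0$, the increments $\Delta_i=S_i(t)-S_i(0)$ satisfy*

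$$\sum_i\Delta_i^2\le9J\mathcal Et^2\qquad\text{and}\qquad\max_i|\Delta_i|\le3\,(J\mathcal Et^2\log n)^{1/3}.$$

*Proof.* We have $\cosh y\ge1+y^2/2+y^4/24\ge\frac89y^2$. With $y=\frac12\log(\lambda/\mu)$ this reads

$$\sqrt{\lambda\mu}\,\log^2(\lambda/\mu)\le\tfrac94(\lambda+\mu).$$

Thus Theorem 3.1 applies to $F(\lambda)=-\lambda\log\lambda$ with $m(\lambda)=9\lambda/4$. The entropies are continuous in $t$, and integration gives the first bound on the increments.

Extend $\Delta_j$ by zero to all integers $j$. Then $|\Delta_{i+k}|\ge(|\Delta_i|-2|k|\log n)_+$. The trapezoidal rule overestimates the integral of a convex function, and so

$$\sum_j\Delta_j^2\ge2\int_0^\infty(|\Delta_i|-2s\log n)_+^2\,ds=\frac{|\Delta_i|^3}{3\log n}.$$

This gives the second bound. $\square$

The rate inequality involves neither the mode sizes nor the norms of the $D_i$. We note three applications.

*Molecular chains.* For the Hénon–Heiles chain of [17] on a bounded box, without absorbing potential, the inequality is uniform in the spatial grid.

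*Lattices in higher dimensions.* For bounded finite-range interactions of spins, take layers of the lattice as modes. Then $J_i$ is proportional to the area of the cut. The entropy per unit area grows at a root-mean-square rate $O(\sqrt e)$, where $e$ is the excess energy per site.

*Positive temperature.* The Gibbs state at inverse temperature $\beta$ has excess energy at most $d\log n/\beta$, because its free energy is at most $E_0$. Purify it with one auxiliary mode per site, on which $H$ acts trivially. The root-mean-square entropy rate of the purification is then $O(\sqrt{J\log n/\beta})$.

## 4. Rank bounds

A bound on the entropies alone gives only weak information on ranks. We now apply Theorem 3.1 to a function that detects the small singular values. The resulting approximation also has nearly the same energy as the solution, which will be needed in §5.

**Theorem 4.1.** *Let $X(t)$ be a solution of (2.1) whose initial value has TT ranks at most $r_0$. Let $t\ge0$, $0<\varepsilon\le1$ and*

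$$\xi=(J\mathcal Et^2/\varepsilon^2)^{1/3}.$$

*Then there is a tensor $Z$ with*

$$\|Z\|\le1,\qquad\|Z-X(t)\|\le\varepsilon,\qquad\mathcal E(Z)\le\mathcal E+J\varepsilon^2,$$

*all of whose TT ranks are at most*

$$r_0\,(120\,d/\varepsilon^2)^4\,n^{13\xi}.$$

*Proof.* (a) *The weight.* Put

$$\tau=\frac1{r_0}\Bigl(\frac{\varepsilon^2}{16d}\Bigr)^4,\qquad g(\lambda)=\log\bigl(1+(\tau/\lambda)^{1/8}\bigr),\qquad F(\lambda)=\lambda g(\lambda)^2 .$$

In the variable $y=\log(\tau/\lambda)$ we have $g=\log(1+e^{y/8})$. Therefore

$$0\le g_y\le\tfrac18\min(1,g),\qquad0\le g_{yy}\le\tfrac1{256}.$$

Since $F'=g^2-2gg_y$, it follows that

$$|\partial_yF'|=|2gg_y-2g_y^2-2gg_{yy}|\le g/4.$$

For $\mu=\lambda e^{-s}$ with $s\ge0$, we have $g(\mu)\le e^{s/8}g(\lambda)$. Writing $\delta=g(\lambda)(e^{s/8}-1)$, we thus obtain

$$|g(\lambda)-g(\mu)|\le\delta,\qquad|F'(\lambda)-F'(\mu)|\le2\delta .$$

Moreover,

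$$\sqrt{\lambda\mu}\,\delta^2=F(\lambda)\,(e^{-s/8}-e^{-s/4})^2\le F(\lambda)/16 .$$

Hence $F/16$ is a majorant of $g$, and $F/4$ is a majorant of $F'$.

(b) *Growth of the weighted sum.* Let $\Phi_i=\operatorname{tr}F(\rho_i)$ and $\Phi=\sum_i\Phi_i$. These are continuous in $t$, since $F(\lambda)\to0$ as $\lambda\to0$. Theorem 3.1 gives $\sum_i\dot\Phi_i^2/\Phi_i\le J\mathcal E$, and hence $|\dot\Phi|\le\sqrt{J\mathcal E\Phi}$.

From $F(\lambda)\le\tau^{1/4}\lambda^{3/4}$ and Hölder's inequality, $\Phi(0)\le d(\tau r_0)^{1/4}=\varepsilon^2/16$. With $x=\max(1,\xi)$ we conclude that

$$\sqrt{\Phi(t)}\le\tfrac14\varepsilon+\tfrac12t\sqrt{J\mathcal E}\le\tfrac34\,\varepsilon x^{3/2}.$$

Let $\ell=\lfloor\xi\rfloor+1\ge x$. Among the residue classes of cuts modulo $\ell$, there is a class $I$ with

$$\sum_{i\in I}\Phi_i(t)\le\Phi(t)/\ell\le\tfrac9{16}\,\varepsilon^2x^2 . \tag{4.1}$$

(c) *Truncation.* Write $X=X(t)$ and $\theta(\lambda)=\frac\pi2\min(1,g(\lambda)/x)$. Put $K_i=\cos\theta(\rho_i)$ for $i\in I$, and let $K_i$ be the identity otherwise. Define

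$$Z=K_1\cdots K_{d-1}X .$$

Since $0\le K_i\le1$, we have $\|Z\|\le1$.

For $0\le K\le1$ and any tensor $W$, convexity of the square, applied in an eigenbasis of $K$, gives

$$\|X-KW\|^2=\|K(X-W)+(1-K)X\|^2\le\|X-W\|^2+\langle X,(1-K)X\rangle .$$

We apply this to each factor and use $1-\cos\theta\le\pi^2g^2/(8x^2)$. By (4.1),

$$\|X-Z\|^2\le\frac{\pi^2}{8x^2}\sum_{i\in I}\Phi_i\le\varepsilon^2 .$$

(d) *Energy.* Take $f_i=\pm\theta$ with independent, uniformly random signs for $i\in I$, and $f_i=0$ otherwise. Then $Z$ is the mean of the rotated tensors $X_f$. The form $\mathcal E$ is convex, and the terms $G_i$ in Lemma 3.2 have mean zero. By (a), the function $\pi^2F/(64x^2)$ is a majorant of $\pm\theta$. Hence

$$\mathcal E(Z)\le\mathcal E+\frac{\pi^2J}{64x^2}\sum_{i\in I}\Phi_i\le\mathcal E+J\varepsilon^2 .$$

(e) *Ranks.* The rearrangement (3.2) also applies to the factors $K_j$. It shows that the $i$th rank of $Z$ is at most that of $K_iX$.

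For $i\in I$, this rank is the number of $\lambda_a$ with $g(\lambda_a)<x$. These values exceed $\tau e^{-8x}$, so there are at most $e^{8x}/\tau$ of them. Every other cut lies within distance $\ell-1\le\xi$ of a cut in $I$ or of the left end. All ranks are therefore at most $n^\xi e^{8+8\xi}/\tau$. The stated bound follows from $16e^2<120$ and $e^8<n^{12}$. $\square$

## 5. A thresholded splitting integrator

In this section we assume $D_i=0$ and $J\le1$. This is achieved by absorbing the $D_i$ into the couplings and rescaling time. Constants may depend on $n$.

### 5.1. Formulation

Let $H_{\rm o}$ and $H_{\rm e}$ be the sums of the $H_i$ over odd and even $i$, respectively. Let $\mathcal T_i$ replace each singular value $\sigma$ of the $i$th unfolding by $(\sigma-\alpha)_+$, and put $\mathcal T=\mathcal T_{d-1}\circ\dots\circ\mathcal T_1$. We combine the splitting step of [24] with this soft thresholding, which was introduced for hierarchical tensors in [4] and used for time integration in [2, 3].

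**Algorithm 1.** Given $Y_0=A(0)$, a step size $h=T/N$ and a threshold $\alpha>0$, compute

$$Y_{k+1}=\mathcal T\bigl(e^{-\mathrm ihH_{\rm o}}e^{-\mathrm ihH_{\rm e}}Y_k\bigr),\qquad k=0,\dots,N-1 .$$

The exponentials multiply each rank by at most $n^2$. The map $\mathcal T$ is computed by an orthogonalization from the right and one forward sweep of SVDs. We count $O(r^3)$ operations for an SVD of order $r$, so a step costs $O(dr^3)$ at rank $r$.

Each $\mathcal T_i$ is the proximal map of a multiple of a nuclear norm. It is therefore nonexpansive, and it fixes $0$. Moreover, $\|\mathcal T_iX-X\|^2\le\alpha\|X^{\langle i\rangle}\|_*$. Consequently $\mathcal T$ is nonexpansive, $\|Y_k\|\le\|Y_0\|$, and

$$\|\mathcal TX-X\|\le d\,\bigl(\alpha\max_i\|X^{\langle i\rangle}\|_*\bigr)^{1/2}. \tag{5.1}$$

For $\|X\|\le1$, all ranks of $\mathcal TX$ are at most $\alpha^{-2}$. This is clear for the $i$th rank directly after applying $\mathcal T_i$. The later maps act by multiplication on modes $>i$ and cannot increase it.

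### 5.2. Error and cost

**Theorem 5.1.** *Let $A(0)$ have unit norm, TT ranks at most $r_0$ and excess energy at most $\mathcal E$. For $T\ge1$ and $0<\varepsilon<1$, put*

$$x=\Bigl(\frac{(\mathcal E+1)T^2}{\varepsilon^2}\Bigr)^{1/3}+\log\frac d\varepsilon,\qquad\Xi=x\log^{5/3}\Bigl(2+\frac Tx\Bigr).$$

*Let $N$ be the least power of two with $N\ge4dT^2/\varepsilon$. Let $\alpha=r_0^{-1/2}e^{-C\Xi}$, with a sufficiently large constant $C$. Then Algorithm 1 satisfies*

$$\|Y_k-A(kh)\|\le\varepsilon\qquad(0\le k\le N).$$

*Its ranks are at most $r_0e^{O(\Xi)}$, and it uses $r_0^3e^{O(\Xi)}$ operations.*

Applying Theorem 4.1 separately at each step would lose a power of $T$ in the exponent, because the truncation errors add up. We compare the numerical solution instead with a piecewise exact solution whose jumps are arranged dyadically.

**Lemma 5.2.** *Under the assumptions of Theorem 5.1, there is a right-continuous function $Z$ on $[0,T]$ with $Z(0)=A(0)$ that solves $\dot Z=-\mathrm iHZ$ except for jumps at multiples of $h$. It satisfies*

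$$\sum\|\text{jumps}\|+\sup_t\|Z(t)-A(t)\|\le\frac\varepsilon4,\qquad\sup_{t,i}\|Z(t)^{\langle i\rangle}\|_*\le\sqrt{r_0}\,e^{O(\Xi)}.$$

*Proof.* Let $p\ge0$ be the least integer with $2^{-p}T\le x$. Then $2^p\le N$ and $p+1=O(\log(2+T/x))$. Also $p=O(x)$, since $x\ge T^{2/3}$. Put

$$t_k=k2^{-p}T,\qquad\eta=\frac{\varepsilon}{4(p+1)},\qquad\eta_v=2^{v-p}\eta,\qquad U(t)=e^{-\mathrm itH}.$$

Set $Z_0=A(0)$. For $0<k<2^p$, let $2^v$ be the largest power of two dividing $k$, and call $k'=k-2^v$ the *parent* of $k$. Let $Z_k$ be the approximation of $U(t_k-t_{k'})Z_{k'}$ given by Theorem 4.1 with tolerance $\eta_v$. Define $Z(t)=U(t-t_k)Z_k$ on $[t_k,t_{k+1})$, with the last interval closed.

*Errors.* Along a line of ancestors, each value $v\in\{0,\dots,p-1\}$ occurs at most once. Hence

$$\|Z(t)-A(t)\|\le\eta,\qquad\mathcal E(Z_k)\le\mathcal E+1 .$$

The index $k-1$ descends from $k'$ through the values $v-1,\dots,0$. The jump at $t_k$ is therefore at most

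$$\eta_v+\sum_{u<v}\eta_u\le2\eta_v .$$

There are $2^{p-v-1}$ indices with a given $v$, so the jumps sum to at most $p\eta$. This proves the first estimate.

*Ranks.* In every application of Theorem 4.1, the ratio of elapsed time to tolerance equals $T/\eta$. Thus $\xi=O((p+1)^{2/3}x)$, and $\log(d/\eta_v^2)=O(x)$. There are at most $p$ generations. The ranks of every $Z_k$ are therefore at most

$$r_0\exp\bigl(O((p+1)^{5/3}x)\bigr)=r_0e^{O(\Xi)}.$$

As $\|Z_k\|\le1$, its nuclear norms are at most $\sqrt{r_0}\,e^{O(\Xi)}$.

*Between the jumps.* The flow of $H-H_i$ preserves the nuclear norm of the $i$th unfolding. The operator $H_i$ has norm at most $J_i\le1$ with respect to this norm. By the variation-of-constants formula and Gronwall's inequality, the nuclear norms grow by at most a factor $e^x$ on each interval. $\square$

*Proof of Theorem 5.1.* The splitting step differs from $e^{-\mathrm ihH}$ by at most

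$$\tfrac12h^2\|[H_{\rm o},H_{\rm e}]\|\le h^2d$$

in operator norm. Let $\Lambda$ be the nuclear norm bound of Lemma 5.2, and let $j_k$ be the norm of the jump of $Z$ at $kh$. Put $e_k=\|Y_k-Z(kh)\|$. Nonexpansiveness of $\mathcal T$ and (5.1), applied to $Z((k+1)h)$, give

$$e_{k+1}\le e_k+h^2d+j_{k+1}+d\sqrt{\alpha\Lambda}.$$

We have $Nh^2d\le\varepsilon/4$. Since $\log(Nd/\varepsilon)=O(\Xi)$, we also have $Nd\sqrt{\alpha\Lambda}\le\varepsilon/4$ when $C$ is large enough. Summation and Lemma 5.2 prove the error bound. The bounds on ranks and cost follow from §5.1. $\square$

### 5.3. Local observables

For local quantities, only the energy near the observable matters. Let $O$ act on two neighbouring modes, with $\|O\|\le1$. Let $W$ consist of the modes within distance $c(T+\log(1/\varepsilon))$ of them, and let $H_W$ be the sum of the couplings inside $W$. The Lieb–Robinson bound, in the form used in [6], states that for a suitable absolute constant $c$,

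$$\|e^{\mathrm iTH}Oe^{-\mathrm iTH}-e^{\mathrm iTH_W}Oe^{-\mathrm iTH_W}\|\le\varepsilon .$$

**Corollary 5.3.** *Let $A(0)$ be a tensor train of unit norm and ranks at most $r_0$. Then $\langle A(T),OA(T)\rangle$ can be computed with error at most $3\varepsilon$ in $O(dr_0^3)+r_0^3e^{O(\Xi)}$ operations. Here $\Xi$ is formed with $|W|+2\lceil\log_nr_0\rceil$ in place of $d$, and with*

$$\mathcal E_W=\langle A(0),H_WA(0)\rangle-\lambda_{\min}(H_W)$$

*in place of $\mathcal E$.*

*Proof.* Orthogonalize the cores on both sides of $W$ and remove them. This preserves the expectations of all operators acting on $W$, and leaves two open indices of size at most $r_0$. Pad each with zeros and split it into $\lceil\log_nr_0\rceil$ uncoupled modes of size $n$. Now apply Theorem 5.1 to $H_W$. $\square$

Replacing the state on $W$ by a ground state of $H_W$ changes the expectations of the two boundary couplings by at most $4$ in total. Hence $\mathcal E_W\le\mathcal E+4$. For bounded $\mathcal E$ and fixed $\varepsilon$ and $r_0$, the cost of the time integration is thus

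$$\exp\bigl(O(T^{2/3}\log^{5/3}T)\bigr),$$

whatever the length of the chain.

If instead $\mathcal E_W\le e|W|+O(1)$ with a fixed $e>0$, then as $T\to\infty$ the cost is

$$\exp\bigl(O(T\kappa\log^{5/3}(2+1/\kappa))\bigr),\qquad\kappa=(e/\varepsilon^2)^{1/3}.$$

The exponential rate tends to zero with the energy density.

## 6. Sharpness of the bounds

**Theorem 6.1.** *There are constants $n$, $J$ and $C$ with the following property. For every large even $m$ and every $\kappa\in[m^{-1/2},1]$, there are a Hamiltonian as in §2.2 with $d=m$, a unit tensor $A(0)$ of TT ranks at most $16^m$, and a time $T$ such that*

$$\mathcal E\le Cm\kappa^2,\qquad T\le Cm/\kappa,$$

*and $A(T)$ has distance $1-o(1)$ from every tensor whose middle rank is at most $64^m$. The term $o(1)$ tends to zero as $m\to\infty$, uniformly in $\kappa$.*

The example is a ring of impenetrable particles, which carries entangled labels around like a conveyor belt. It uses the separation of positions and labels known from the Hubbard model with infinite repulsion [18].

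*Proof.* (a) *The chain.* Take a ring of $L=2m$ sites. A site is either empty or holds one particle, which carries a flag in $\{0,1\}$ and a label in $\mathbb C^q$, with $q=2^{20}$. Let $-H$ be the sum of all moves of a particle, with its flag and label, to an empty neighbouring site. Fold the ring by combining the sites $s$ and $L+1-s$ into mode $s$. This gives a chain with $d=m$, $n=(2q+1)^2$ and $J=8q$.

Consider the integer configurations

$$x_1<\dots<x_m<x_1+L,$$

modulo a common shift by $L$. There are at most $m4^m$ of them. Let $|x\rangle$ be the state in which particle $p$ is at $x_p$, only particle $1$ is flagged, and the labels of the particles $p$ and $m+1-p$ are maximally entangled. These states are orthonormal, and their span is invariant under $H$.

(b) *Reduction to one coordinate.* Let

$$\Omega(x)=c\prod_{p<p'}\sin\frac{\pi(x_{p'}-x_p)}L,\qquad c>0 .$$

This function is positive on configurations and vanishes when two particles meet. By Vandermonde's formula it is a multiple of $\det(e^{\mathrm ik_jx_p})$, where $k_j=\frac{2\pi}L(j-\frac{m+1}2)$. Hence, with $e_p$ the unit vectors,

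$$\sum_p\Omega(x\pm e_p)=b\,\Omega(x),\qquad b=\sum_je^{\mathrm ik_j}=\frac1{\sin(\pi/L)}\asymp m .$$

The same construction with $M$ particles, taken constant in the flags and labels, gives a positive eigenvector of $-H$ in the $M$-particle sector. Its eigenvalue is $2\sin(\pi M/L)/\sin(\pi/L)$. Since $-H$ has nonnegative entries, it follows that $\|H\|=2b$ and $E_0=-2b$.

Let $z(x)=\sum_px_p\in\mathbb Z_{mL}$. For a function $f$ on $\mathbb Z_{mL}$, put $[f]=\sum_xf(z(x))\Omega(x)|x\rangle$. Then

$$H[f]=-b\,[f(\cdot+1)+f(\cdot-1)]. \tag{6.1}$$

Apply the symmetry of $H$ to the indicator functions of $z$ and $z+1$. This shows that $\sum_{z(x)=z}\Omega(x)^2$ does not depend on $z$. We choose $c$ so that this sum is $1$. Then $f\mapsto[f]$ is an isometry, and

$$\mathcal E([f])=b\sum_z|f(z+1)-f(z)|^2 .$$

(c) *Regular configurations.* Put $\eta=1/80$. Call $x$ *regular* if every arc of $l$ sites contains $l/2$ particles, up to an error of at most $\eta m$.

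Under the probability distribution $\Omega^2/(mL)$, the occupied sites form a determinantal process with a projection kernel and density $1/2$. The number of particles in an arc therefore has variance at most $m$. Apply Chebyshev's inequality to the $O(1)$ arcs with endpoints on a grid of spacing about $\eta m/4$. This shows that the irregular configurations have probability $O(1/m)$.

For regular $x$ we have $|x_{p'}-x_p-2(p'-p)|\le2\eta m$. Averaging over $p'$ gives

$$|x_p-2p-(z/m-m-1)|\le2\eta m . \tag{6.2}$$

(d) *A wave packet.* Let $\chi$ be smooth and supported in $[-1,1]$, with $\int\chi^2=1$. Put $w=\eta m^2$, $v=2b\sin\kappa$ and $T=m^2/(2v)$. For $0\le t\le T$, define

$$f_t(z)=w^{-1/2}e^{\mathrm i(\kappa z+2bt\cos\kappa)}\,\chi\Bigl(\frac{z-m(m+1)-vt}w\Bigr).$$

The supports stay in an interval shorter than $mL$, so these are functions on $\mathbb Z_{mL}$. We have

$$\|f_t\|=1+o(1),\qquad\mathcal E([f_0])=O(m\kappa^2),\qquad T=O(m/\kappa).$$

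By (6.1) and Taylor's formula, $[f_t]$ solves the Schrödinger equation with a defect $O(b/w^2)$. The accumulated error up to time $T$ is $O(m^{-3/2})$.

Since $|f_t|^2=O(m^{-2})$, the irregular part of $[f_t]$ has squared norm $O(1/m)$. Its excess energy is thus $O(1)$. Let $A(0)$ be the normalized regular part of $[f_0]$. Then $\mathcal E=O(m\kappa^2+1)=O(m\kappa^2)$, and $A(T)$ differs by $o(1)$ from the regular part $R$ of $[f_T]$.

(e) *Ranks.* By (6.2), every configuration occurring in $A(0)$ satisfies $|x_p-2p|\le3\eta m$ modulo $L$. After folding, both members of the pair $p\le m/2$ lie within $3\eta m+1$ of mode $2p$. Any cut therefore separates at most $4\eta m=m/20$ pairs. The ranks of $A(0)$ are at most

$$m4^mq^{m/20}=m8^m\le16^m .$$

Every configuration occurring in $R$ satisfies $|x_p-2p-m/2|\le3\eta m$ modulo $L$. The middle cut separates the arc $[1-m/2,m/2]$ from the rest of the ring. It splits every pair with $3\eta m+2<2p<m-3\eta m$, and there are at least $9m/20$ of these. The middle unfolding of each such $|x\rangle$ thus has spectral norm at most $q^{-9m/40}$.

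By the Cauchy–Schwarz inequality, the middle unfolding of $R$ has spectral norm $O(\sqrt{m4^m}\,q^{-9m/40})$. For a unit tensor $Z$ of middle rank at most $64^m$, we obtain

$$|\langle Z,R\rangle|=O\bigl(\sqrt{64^m\,m\,4^m\,2^{-9m}}\bigr)=O\bigl(\sqrt{m2^{-m}}\bigr)=o(1).\qquad\square$$

In this example $(\mathcal ET^2)^{1/3}=O(m)$, while the required rank increases by a factor $4^m$. The exponent in Theorem 4.1 therefore has the optimal order in $\mathcal E$ and $t$.

*Entropies.* At time $T$, the values $\lambda_a>64^{-m}$ at the middle cut have total weight $o(1)$. Hence $\Delta_{m/2}\ge(2\log2-o(1))m$. Neighbouring increments differ by at most $2\log n$, so $\sum_i\Delta_i^2$ is of order $m^3$. Both bounds on the increments in Corollary 3.3 are thus attained up to constants.

*Dependence on $\varepsilon$.* Let $G$ be a normalized ground state with $m$ unflagged particles and equal labels. It is orthogonal to $A(0)$ and has ranks at most $4^m$. For $\varepsilon\le1/2$, consider the initial value

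$$\sqrt{1-4\varepsilon^2}\,G+2\varepsilon A(0).$$

Its excess energy is $4\varepsilon^2\mathcal E$, so the quantity $\xi$ of Theorem 4.1 remains $O(m)$. Any approximation with error $\varepsilon$ at time $T$ yields an approximation of $A(T)$ with error $1/2$. It must therefore have rank at least $64^m-4^m$. The power of $\varepsilon$ in $\xi$ cannot be improved when only the mean energy is known.

## 7. Conclusion

The excess energy limits the speed of the singular values of a tensor train, for the Schrödinger flow as well as for the projected flow that the integrator of [17] discretizes. This gives the sharp growth law $(J\mathcal Et^2/\varepsilon^2)^{1/3}$ for the logarithm of the ranks, and an integrator whose cost is subexponential in time at bounded excess energy.

The lower bounds concern ranks and entropies, not the cost of arbitrary algorithms. We do not know whether the logarithmic factor in Theorem 5.1 can be removed. Nor have we shown that the discrete projector-splitting steps satisfy an analogue of Theorem 3.1 with a step size independent of $d$.

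## References

1. I. Arad, A. Kitaev, Z. Landau, and U. Vazirani, *An area law and sub-exponential algorithm for 1D systems*, arXiv:1301.1162.
2. M. Bachmayr, M. Dolbeault, and P. Sachsenmaier, *Iterative thresholding low-rank time integration*, arXiv:2507.15848.
3. M. Bachmayr, T. Jin, P. Sachsenmaier, and F. Vismara, *Iterative thresholding low-rank time integration for high-dimensional problems*, arXiv:2608.06905.
4. M. Bachmayr and R. Schneider, *Iterative methods based on soft thresholding of hierarchical tensors*, Found. Comput. Math., 17 (2017).
5. D. Bohm, *Note on a theorem of Bloch concerning possible causes of superconductivity*, Phys. Rev., 75 (1949).
6. S. Bravyi, M. B. Hastings, and F. Verstraete, *Lieb–Robinson bounds and the generation of correlations and topological quantum order*, Phys. Rev. Lett., 97 (2006), 050401.
7. M. Dolbeault, P. Sachsenmaier, and F. Zoccolan, *Accurate rank-controlled step-truncation methods for matrix differential equations*, arXiv:2611.29710.
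8. J. Eisert and T. J. Osborne, *General entanglement scaling laws from time evolution*, Phys. Rev. Lett., 97 (2006), 150404.
9. V. Guillemin and S. Sternberg, *The Gelfand–Cetlin system and quantization of the complex flag manifolds*, J. Funct. Anal., 52 (1983).
10. J. Haegeman, C. Lubich, I. Oseledets, B. Vandereycken, and F. Verstraete, *Unifying time evolution and optimization with matrix product states*, Phys. Rev. B, 94 (2016), 165116.
11. E. Kieri, C. Lubich, and H. Walach, *Discretized dynamical low-rank approximation in the presence of small singular values*, SIAM J. Numer. Anal., 54 (2016).
12. D. Kim and T. Kuwahara, *Spectral small-incremental entangling*, preprint, 2025.
13. T. Kuwahara, *The Rényi area law conjecture is false below α = 1 in high dimensions*, arXiv:2610.15199.
14. E. Lieb, T. Schultz, and D. Mattis, *Two soluble models of an antiferromagnetic chain*, Ann. Phys., 16 (1961).
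15. H. Mackay, D. Kim, T. Van Vu, and T. Kuwahara, *Optimal low-rank compression of quantum dynamics*, arXiv:2609.27497.
16. T. Kuwahara, Á. M. Alhambra, and A. Anshu, *Improved thermal area law and quasilinear time algorithm for quantum Gibbs states*, Phys. Rev. X, 11 (2021), 011047.
17. C. Lubich, I. V. Oseledets, and B. Vandereycken, *Time integration of tensor trains*, SIAM J. Numer. Anal., 53 (2015); arXiv:1407.2042.
18. M. Ogata and H. Shiba, *Bethe-ansatz wave function, momentum distribution, and spin correlation in the one-dimensional strongly correlated Hubbard model*, Phys. Rev. B, 41 (1990).
19. T. J. Osborne, *Efficient approximation of the dynamics of one-dimensional quantum spin systems*, Phys. Rev. Lett., 97 (2006), 157202.
20. J. B. Pendry, *Quantum limits to the flow of information and entropy*, J. Phys. A, 16 (1983).
21. B. Şahinoğlu and R. D. Somma, *Hamiltonian simulation in the low-energy subspace*, npj Quantum Inf., 7 (2021), 119.
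22. N. Schuch, M. M. Wolf, K. G. H. Vollbrecht, and J. I. Cirac, *On entropy growth and the hardness of simulating time evolution*, New J. Phys., 10 (2008), 033032.
23. K. Van Acoleyen, M. Mariën, and F. Verstraete, *Entanglement rates and area laws*, Phys. Rev. Lett., 111 (2013), 170501.
24. G. Vidal, *Efficient simulation of one-dimensional quantum many-body systems*, Phys. Rev. Lett., 93 (2004), 040502.
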